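\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\textup{cap}}

\begin{document}

\title{Point charges with small discrete energy and the potentials of Leja points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a discrepancy inequality for point charges near an arbitrary compact set of positive capacity in $\R^d$, valid for every Riesz kernel $|x|^{\alpha-d}$, $0<\alpha<d$. It extends Pritsker's equidistribution theorem from $\alpha\le2$ to all $\alpha$, and makes it quantitative without regularity assumptions. We then show that Leja points converge faster than their energy alone can guarantee. For $\alpha\le 2$ and sets with H\"older continuous Green function, we estimate their potentials from both sides, uniformly in $\R^d$ and for every $n$. In the Newtonian case this doubles the known exponent, and the new exponent is sharp. In the plane, the same method gives the bound $\exp(C\log^3n)$ for the Lebesgue constants of Leja points on any continuum.
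\end{abstract}

\maketitle

\section{Equidistribution for all Riesz kernels}

Fix $d\ge2$ and $0<\alpha<d$, and put $k(x):=|x|^{\alpha-d}$. The potential and the energy of a measure $\nu$ are
\[
U^\nu(x):=\int k(x-y)\,d\nu(y),\qquad I[\nu]:=\int U^\nu\,d\nu .
\]
Throughout, $E\subset\R^d$ is a compact set of positive capacity. Thus the least energy $W$ of a probability measure on $E$ is finite, and is attained only by the equilibrium measure $\mu_E$, see \cite{La}. We write $g_E:=W-U^{\mu_E}$, and $d_E(x)$ is the distance from $x$ to $E$. To a set $X_n=\{x_1,\dots,x_n\}\subset\R^d$ we attach
\[
\tau(X_n):=\frac1n\sum_{j=1}^n\delta_{x_j},\qquad
\hat I[X_n]:=\frac{2}{n(n-1)}\sum_{i<j}k(x_i-x_j).
\]
The minimum of $\hat I[X_n]$ over $X_n\subset E$ is denoted by $W_n$, and the minimizers are the Fekete points. Charges outside $E$ are accounted for by
\[
m_E(X_n):=\int Q\,d\tau(X_n),\qquad
Q:=\begin{cases}0&\text{on }E,\\ \max(g_E,0)&\text{on }\R^d\setminus E.\end{cases}
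\]
For $\alpha\le2$ we have $g_E\ge0$, and $m_E$ is the quantity introduced in \cite{Pr2}.

It is classical that $W_n\to W$, and that Fekete points are equidistributed with respect to $\mu_E$ \cite[pp.~160--162]{La}. Pritsker \cite[Theorem 1.1]{Pr2} proved for $\alpha\le2$ that $\tau(X_n)\stackrel{*}{\to}\mu_E$ whenever $\hat I[X_n]\to W$ and $m_E(X_n)\to0$. For $\alpha=2$ he also estimated the error \cite[Theorem 2.1]{Pr2}. His estimate involves
\[
\bar g(r):=\sup_{d_E(x)\le r}g_E(x),
\]
which does not tend to $0$ with $r$ if $E$ has an irregular point. Our first result removes the restrictions on $\alpha$ and $E$ together.

Let $\beta_r$ be the probability measure with density $c_{d,\alpha}\,r^\alpha(r^2+|x|^2)^{-(d+\alpha)/2}$. In place of $\bar g$ we use
\begin{equation}\label{gamma}
\gamma(r):=W-\inf_\nu J_r[\nu],\qquad J_r[\nu]:=I[\nu*\beta_r]+2\int Q\,d\nu,
\end{equation}
where $\nu$ runs over all probability measures on $\R^d$. For a continuous function $\phi$ with compact support and modulus of continuity $\omega(\phi;\cdot)$, set
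\[
\bar\omega(\phi;r):=\int\omega(\phi;|x|)\,d\beta_r(x),\qquad
D_\alpha[\phi]:=\int\frac{|\hat\phi(\xi)|^2}{\hat k(\xi)}\,d\xi .
\]
Here $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, so that $\hat k$ is a positive multiple of $|\xi|^{-\alpha}$, and $D_2$ is a multiple of the Dirichlet integral. Clearly $\bar\omega(\phi;r)\to0$ as $r\to0$.

\begin{theorem}\label{thm1}
Let $0<\alpha<d$, and let $E\subset\R^d$ be any compact set of positive capacity. Then $\gamma(r)\ge0$ and $\lim_{r\to0}\gamma(r)=0$. If $D_\alpha[\phi]<\infty$, then for all $X_n\subset\R^d$, $n\ge2$, and all $r>0$,
\begin{equation}\label{main}
\left|\frac1n\sum_{j=1}^n\phi(x_j)-\int\phi\,d\mu_E\right|\le2\bar\omega(\phi;r)+\sqrt{2D_\alpha[\phi]\,\Theta},
\end{equation}
where
\[
\Theta:=2m_E(X_n)+\frac{n-1}{n}\hat I[X_n]-W+\frac{r^{\alpha-d}}{n}+2\gamma(r).
\]
If $\alpha\le2$, then also
\begin{equation}\label{gammabound}
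\gamma(r)\le2\int\bar g(|x|)\,d\beta_r(x),
\end{equation}
and the right side is at most $C(d,\alpha)\,\bar g(r)$ when $1<\alpha\le2$.
\end{theorem}

\begin{corollary}\label{cor1}
Let $0<\alpha<d$. If $\limsup_{n\to\infty}\big(\hat I[X_n]+2m_E(X_n)\big)\le W$, then $\tau(X_n)\stackrel{*}{\to}\mu_E$. Conversely, $\tau(X_n)\stackrel{*}{\to}\mu_E$ implies $m_E(X_n)\to0$.
\end{corollary}

The corollary contains Theorem 1.1 of \cite{Pr2}. Since $\bar\omega(\phi;r)\le C\omega(\phi;r)$ for $\alpha>1$, inequality \eqref{main} also recovers Theorem 2.1 of \cite{Pr2}, up to constant factors in its terms. Smearing the charges is a standard device, used for Riesz kernels in \cite{MM,PS}, for example. What allows arbitrary $E$ here is the comparison with the minimum in \eqref{gamma}.

\section{Rate of convergence and discrepancy for Leja points}

We now assume that $0<\alpha\le2$, $\alpha<d$, and that
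\begin{equation}\label{holder}
g_E(x)\le A_E\,(d_E(x))^s,\qquad x\in\R^d,
\end{equation}
for some $0<s\le1$ with $s<\alpha$. For $\alpha=2$ this is the H\"older condition of \cite{Pr2}. Put
\[
p:=\frac{s}{d-\alpha+s}\in(0,1).
\]
Constants $C,c>0$ may depend on $E,d,\alpha,s$, but not on $n$ or on the points. If $X_n\subset E$ and $\hat I[X_n]\le W+O(n^{-p})$, then \eqref{main} with $r=n^{-p/s}$ gives an error $O(n^{-p/2})$ for smooth $\phi$. We shall see that this cannot be improved under such a hypothesis, but that Leja points do much better.

A Leja sequence starts at any $\xi_0\in E$, and each later point is a minimizer:
\[
V_l(x):=\sum_{j<l}k(x-\xi_j),\qquad P_l:=\min_EV_l=V_l(\xi_l),\qquad \xi_l\in E.
\]
We set $V_0=0$, $P_0=0$ and $\cL_n:=\{\xi_0,\dots,\xi_{n-1}\}$. Our starting point is an inequality that needs no assumptions.

\begin{theorem}\label{thm2}
For every $0<\alpha<d$, every $E$, every Leja sequence and every $n\ge1$,
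\begin{equation}\label{last}
P_n\ge\frac n2\,W_{n+1}+\frac12\sum_{j=2}^{n+1}W_j .
\end{equation}
The same holds for the logarithmic kernel.
\end{theorem}

The proof compares the averages over the last $j$ and the last $j-1$ steps. This idea is borrowed from the analysis of stochastic gradient descent by Shamir and Zhang \cite{SZ}. Consider the sphere $S^{D}$ with the kernel $|x|^{-t}$, $0<t<D$, where it is known that $W-W_j=O(j^{t/D-1})$. Then \eqref{last} gives $P_n\ge nW-Cn^{t/D}$ for all $n$. Bilyk, Mastrianni, Matzke and Steinerberger \cite{BMMS} obtained this for a proportion $1-\varepsilon$ of the indices, with $C$ depending on $\varepsilon$.

Upper bounds for the potential are harder, because the definition controls it at $\xi_l$ only at the moment when $\xi_l$ is chosen. Let $U_n^*(x)$ be the sum $U^{\tau(\cL_n)}(x)=V_n(x)/n$ with one term omitted, namely that of a point of $\cL_n$ nearest to $x$. The following is our principal result.

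\begin{theorem}\label{thm3}
Let $0<\alpha\le2$, $\alpha<d$, and let $E$ satisfy \eqref{holder}. For every Leja sequence and every $n\ge2$,
\begin{equation}\label{two}
-Cn^{-p}\le U_n^*(x)-U^{\mu_E}(x)\le Cn^{-p}\log^2n,\qquad x\in\R^d.
\end{equation}
In particular,
\begin{equation}\label{oneside}
\sup_{\R^d}\big(U^{\mu_E}-U^{\tau(\cL_n)}\big)\le Cn^{-p},
\end{equation}
and
\begin{equation}\label{outside}
\big|U^{\tau(\cL_n)}(y)-U^{\mu_E}(y)\big|\le Cn^{-p}\log^2n+\frac{(d_E(y))^{\alpha-d}}{n},\qquad y\notin E.
\end{equation}
\end{theorem}

For $\alpha=2$, Theorem 2.2 and Corollary 2.3 of \cite{Pr2} give $n^{-p/2}$ in \eqref{outside} for a fixed $y$. In \eqref{oneside} they give $n^{-q}$, where the proof allows $q=ps/(d+2s-2)$. On the unit sphere of $\R^3$, these exponents are $1/4$ and $1/6$, and both now become $1/2$. This is the exponent found for Fekete points by Korevaar and Monterie \cite{KM}. Earlier work on Leja points in space includes G\"otz \cite{Go2}, the separation estimates of \cite{HRSV}, and the upper bounds for $P_n$ on spheres in \cite{BKMS}. For bounded convex kernels on the circle, Denkta\c{s} \cite{De} bounded the potentials of such sequences by a one-dimensional argument.

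The next statement shows that $p$ cannot be increased in general, and that Theorem \ref{thm3} does not follow from the smallness of the energy.

\begin{proposition}\label{prop}
Let $E$ and $\alpha$ be as in Theorem \ref{thm3}.

\textup{(i)} Suppose that $\mu_E(B(x,r))\ge c\,r^{d-\alpha+s}$ for $x\in E$ and $0<r\le1$, as is the case for a sphere with $\alpha=2$, $s=1$. Then every $X_n\subset E$ satisfies $\max_E(U^{\mu_E}-U^{\tau(X_n)})\ge c'n^{-p}$.

\textup{(ii)} Let $\phi$ be continuous and not constant on the support of $\mu_E$. For all large $n$ there is $X_n\subset E$ such that
\[
\hat I[X_n]\le W+C_\phi n^{-p}\quad\text{and}\quad\int\phi\,d\tau(X_n)-\int\phi\,d\mu_E\ge c_\phi n^{-p/2}.
\]
\end{proposition}

Two-sided estimates of potentials lead to discrepancy bounds without the square root of \eqref{main}.

\begin{corollary}\label{cor2}
Let $E$ and $\alpha$ be as in Theorem \ref{thm3}, and let $n\ge2$.

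\textup{(i)} If $\phi=k*\rho$ with $\rho\in L^1\cap L^\infty(\R^d)$, which includes all $\phi\in C_c^\infty(\R^d)$, then
\[
\left|\int\phi\,d\tau(\cL_n)-\int\phi\,d\mu_E\right|\le\omega(\phi;n^{-p/s})+C\|\rho\|_1\,n^{-p}\log^2n .
\]

\textup{(ii)} Let $\alpha=2$, and let $S$ be a nonempty proper Borel subset of $E$. Put $\varrho:=\max(d_S,d_{E\setminus S})$. If $\{\varrho\le r\}$ has volume at most $Br^2$ for $0<r\le1$, where $B\ge1$, then
\[
|\tau(\cL_n)(S)-\mu_E(S)|\le CB\,n^{-p}\log^3n .
\]
\end{corollary}

Caps on the unit sphere of $\R^d$ satisfy the condition in (ii) with a common $B$. Hence the spherical cap discrepancy of Newtonian Leja points is $O(n^{-1/(d-1)}\log^3n)$. For Fekete points, G\"otz \cite{Go1} proved the bound $O(n^{-1/(d-1)}\log n)$.

The method also applies to $k(z)=\log(1/|z|)$ in the plane. There $\capa(E)=e^{-W}$, and $g_E$ is the Green function with pole at infinity. Condition \eqref{holder} holds for all nondegenerate continua, and more generally for uniformly perfect sets. Let $\pi_n(z):=\prod_{j<n}(z-\xi_j)$. The Lebesgue constant of interpolation at $\cL_n$ is
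\[
\mathbb L_n:=\max_{z\in E}\sum_{j<n}\left|\frac{\pi_n(z)}{(z-\xi_j)\pi_n'(\xi_j)}\right| .
\]

\begin{theorem}\label{thm4}
Let $E\subset\C$ satisfy \eqref{holder} with some $0<s\le1$. For every Leja sequence and every $n\ge2$,
\[
\max_E|\pi_n|\le e^{C\log^2n}\,\capa(E)^n\qquad\text{and}\qquad\mathbb L_n\le e^{C\log^3n}.
\]
\end{theorem}

The growth of $\pi_n$ on such sets was studied by the energy method in \cite{Pr1}. Taylor and Totik \cite{TT} and Totik \cite{To} proved that $\mathbb L_n=e^{o(n)}$, the latter for all sets of positive capacity. Polynomial bounds, which are stronger than ours, are known for the disk and for uniformly perfect subsets of the real line, see \cite{AN,Po} and the references there. Andrievskii and Nazarov \cite{AN} point out that their key lemma fails for complex points. Lemma \ref{key} below serves as a substitute in any dimension. It keeps their idea of chaining the Leja inequalities along random subsequences, but selects the chains by balayage. We do not know whether the logarithm in \eqref{two} is needed, or whether $\mathbb L_n$ grows polynomially on every continuum.

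\section{Proofs}

We write $\mu=\mu_E$ and $g=g_E$, and recall some facts from \cite[Chapters I and II]{La}. Signed measures of finite energy have $I[\lambda]\ge0$, and do not charge sets of capacity zero. We have $g\le0$ quasi everywhere on $E$. If $\alpha\le2$, then $g\ge0$ everywhere, and the \emph{principle of domination} holds \cite[Theorems 1.27 and 1.29]{La}: if $\nu_1,\nu_2$ are positive measures, $I[\nu_1]<\infty$, $c\ge0$, and $U^{\nu_1}\le U^{\nu_2}+c$ holds $\nu_1$-a.e., then this inequality holds everywhere. The same is true for Green potentials in a disk \cite[Theorem II.5.8]{ST}.

We also use the classical identity
\begin{equation}\label{bubble}
k*\beta_r=k_r,\qquad k_r(x):=(r^2+|x|^2)^{(\alpha-d)/2}\le\min(k(x),r^{\alpha-d}),
\end{equation}
see \cite{Li}. Under stereographic projection, it says that the uniform measure on $S^d$ has constant potential on $S^d$.

\begin{proof}[Proof of Theorem \ref{thm1}]
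We have $I[\nu*\beta_r]=\iint\kappa_r(x-y)\,d\nu(x)d\nu(y)$ with the continuous kernel $\kappa_r:=k*\beta_r*\beta_r\le k_r$. For $r\le t$,
\[
\kappa_r=k_r*\beta_r\ge k_t*\beta_r=k_r*\beta_t\ge k_t*\beta_t=\kappa_t .
\]
Since $k_t*\beta_r\to k_t$ as $r\to0$, it follows that $\kappa_r$ increases to $k$ as $r$ decreases to $0$. Also $J_r[\mu]\le W$, so that $\gamma(r)\ge0$.

Let $r_i\to0$, and choose probability measures with $J_{r_i}[\nu_i]\le W-\gamma(r_i)+1/i$. Passing to a subsequence, we assume that $\nu_i\to\nu$ vaguely. For each $t>0$, the lower limit of $I[\nu_i*\beta_{r_i}]$ is at least $I[\nu*\beta_t]$. Hence it is at least $I[\nu]$, and $I[\nu]\le W$. The function $W-Q$ is nonnegative, upper semicontinuous, and vanishes at infinity. Moreover, $W-Q\le U^\mu$ quasi everywhere. Therefore
\begin{align*}
\liminf_{i\to\infty}J_{r_i}[\nu_i]&\ge I[\nu]+2W-2\int(W-Q)\,d\nu\\
&\ge I[\nu]+2W-2\int U^\mu d\nu=W+I[\nu-\mu]\ge W.
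\end{align*}
This proves that $\gamma(r)\to0$.

Put $\tau=\tau(X_n)$ and $\lambda=(\tau-\mu)*\beta_r$. By \eqref{bubble},
\begin{equation}\label{Jtau}
W-\gamma(r)\le J_r[\tau]\le\frac{n-1}{n}\hat I[X_n]+\frac{r^{\alpha-d}}n+2m_E(X_n).
\end{equation}
The parallelogram law gives
\[
I[\lambda]=2J_r[\tau]+2J_r[\mu]-4J_r[(\tau+\mu)/2]\le2\big(J_r[\tau]-W+2\gamma(r)\big)\le2\Theta .
\]
The measure $\lambda$ has a bounded integrable density, and $I[\lambda]=\int\hat k\,|\hat\lambda|^2$. By Parseval's identity and the Cauchy--Schwarz inequality, $|\int\phi\,d\lambda|^2\le D_\alpha[\phi]I[\lambda]$. Since $\int\phi\,d\lambda=\int\phi*\beta_r\,d(\tau-\mu)$ and $|\phi-\phi*\beta_r|\le\bar\omega(\phi;r)$, we obtain \eqref{main}.

Now let $\alpha\le2$ and $v\in\R^d$. On $E$ we have $U^\mu\le W\le U^\mu(\cdot+v)+\bar g(|v|)$. By domination,
\[
g(x+v)\le g(x)+\bar g(|v|),\qquad x\in\R^d .
\]
Thus $\bar g$ is subadditive, and $g(x+v)\le Q(x)+\bar g(|v|)$ for all $x$, the case $x\in E$ being the definition of $\bar g$. For any probability measure $\nu$, the inequality $I[\nu*\beta_r-\mu]\ge0$ gives
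\[
I[\nu*\beta_r]\ge W-2\int g*\beta_r\,d\nu\ge W-2\int Q\,d\nu-2\int\bar g(|v|)\,d\beta_r(v).
\]
This is \eqref{gammabound}. Finally, $\bar g(|v|)\le(1+|v|/r)\bar g(r)$, and $\beta_1$ has a finite first moment when $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply \eqref{main} to $\phi\in C_c^\infty(\R^d)$, and let first $n\to\infty$ and then $r\to0$. For the converse, note that $\max(g,0)$ is a bounded upper semicontinuous majorant of $Q$ that vanishes $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $1\le j\le n+1$, let $a_j$ be the arithmetic mean of $P_{n-j+1},\dots,P_n$. Let $j\ge2$ and $m=n-j+1$. Then
\[
ja_j=\sum_{l=m}^nV_l(\xi_l)=\sum_{l=m}^nV_m(\xi_l)+\sum_{m\le i<l\le n}k(\xi_l-\xi_i)\ge jP_m+\frac{j(j-1)}2W_j .
\]
For $j=n+1$ this gives $a_{n+1}\ge nW_{n+1}/2$. In general, we substitute $P_m=ja_j-(j-1)a_{j-1}$ and obtain $a_{j-1}-a_j\ge W_j/2$. Since $a_1=P_n$, summation over $j$ gives \eqref{last}.
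\end{proof}

The upper bound in Theorem \ref{thm3} rests on the next lemma, in which $Y_j$ stands for a small ball around $\xi_j$. To motivate it, think of a Brownian particle that meets these balls, and call it a record when the particle meets a ball of higher index than all those met before. By the Leja property, the excess of the potential over its minimum is controlled by the expected number of records. If all potentials are known up to an error $M$, we bound this number by $C\sqrt M\log n$. These two facts force $M\le C\log^2n$. The proof itself is analytic.

\begin{lemma}\label{key}
Let a measure space $(Y,\sigma)$ be the disjoint union of sets $Y_0,\dots,Y_{n-1}$ of measure one. Let $K$ be a positive semidefinite integral operator on $L^2(\sigma)$ with a symmetric nonnegative kernel, such that $K\one$ is bounded. Assume that for nonnegative $f_1,f_2\in L^2(\sigma)$ and $c\ge0$,
\begin{equation}\label{dom}
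Kf_1\le Kf_2+c\ \text{ on }\{f_1>0\}\quad\Longrightarrow\quad Kf_1\le Kf_2+c\ \text{ on }Y.
\end{equation}
Put $G:=\mathrm{Id}+K$ and $v_l:=G\one_{Y_0\cup\dots\cup Y_{l-1}}$, $0\le l\le n$. Suppose that there are numbers $A\ge1$, $B\ge0$, $w$ and $q_0\le\dots\le q_n$ such that $|q_l-lw|\le B$ and
\begin{enumerate}
\item[(a)] $v_l\ge q_l$ on $Y$, for $0\le l\le n$;
\item[(b)] $v_{l+1}\le q_l+A$ on $Y_l$, for $0\le l<n$;
\item[(c)] $v_l-q_l\le A\big(1+\int_{Y_j}(v_l-q_l)\,d\sigma\big)$ on $Y_j$, for $0\le l\le n$ and $0\le j<n$.
\end{enumerate}
Then
\[
|v_l-lw|\le2(A+B)+9A^4\log^2(80n^5)\quad\text{on }Y,\qquad0\le l\le n .
\]
All inequalities between functions are understood almost everywhere.
\end{lemma}

\begin{proof}
\emph{Step 1. Balayage.} For a union $F$ of some of the $Y_j$, let $G_F$ be the compression of $G$ to $L^2(F)$. Since $G_F\ge\mathrm{Id}$, it is invertible, and $G_F^{-1}\le\mathrm{Id}$ as a quadratic form. Given $\psi$, let $f:=G_F^{-1}(\psi|_F)$, extended by zero, and define
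\[
H_F\psi:=Gf\ \text{ on }Y,\qquad T_F\psi:=\psi-f=Kf\ \text{ on }F .
\]
Thus $H_F\psi=\psi$ on $F$, and $H_F\psi=Kf$ off $F$. We set $H_\emptyset=0$.

Suppose that $0\le\psi\le1$ on $F$. On $\{f<0\}$ we have $Kf=\psi-f\ge0$, that is, $Kf^-\le Kf^+$. On $\{f>0\}$ we have $Kf\le1$, that is, $Kf^+\le Kf^-+1$. By \eqref{dom}, $0\le Kf\le1$ on $Y$. Hence $H_F$ and $T_F$ preserve positivity, $H_F\one\le1$ and $T_F\one\le1$. In particular, $G_F^{-1}\one\ge0$. Note also that
\begin{equation}\label{repr}
H_F(G\one_F)=G\one_F .
\end{equation}

Let $\psi$ and $\varphi$ be bounded on $F$, with $\inf\varphi>0$. We shall need the classical ground state inequality
\begin{equation}\label{ground}
\langle\psi,G_F^{-1}\psi\rangle\ge\int_F\psi^2\,\frac{G_F^{-1}\varphi}{\varphi}\,d\sigma .
\end{equation}
To see it, apply $T_F$ to $2t\psi\le t^2\varphi+\psi^2/\varphi$ for rational $t$. Outside one null set, the resulting inequality holds for all real $t$. Taking $t=\psi/\varphi$ at each point, we get
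\[
2\psi\,T_F\psi\le\psi^2\,T_F\varphi/\varphi+\varphi\,T_F(\psi^2/\varphi).
\]
As $T_F$ is self-adjoint, integration gives $\langle\psi,T_F\psi\rangle\le\int_F\psi^2\,T_F\varphi/\varphi\,d\sigma$, which is \eqref{ground}.

\emph{Step 2. The record operator.} Define the finite number
\[
M:=\max\Big(1,\ \max_{0\le l\le n}\|v_l-lw\|_\infty\Big),
\]
and put $\theta:=1/(6\sqrt M)$. Fix $1\le N\le n$, and let $F_j:=Y_j\cup\dots\cup Y_{N-1}$, with $F_N=\emptyset$. For functions on $F_0$, define
\[
\Pi\psi:=H_{F_{j+1}}\psi\quad\text{on }Y_j,\qquad0\le j<N .
\]
Then $\Pi$ preserves positivity, $\Pi\one\le1$, and the values of $\Pi\psi$ on $Y_j$ depend only on $\psi|_{F_{j+1}}$.

Since $v_N-v_{j+1}=G\one_{F_{j+1}}$, we obtain from \eqref{repr}, (a) and (b) that on $Y_j$
\[
v_N-\Pi v_N=v_{j+1}-H_{F_{j+1}}v_{j+1}\le A+q_j(1-\Pi\one)\le A+q_N(1-\Pi\one).
\]
Here we used $v_{j+1}\ge q_{j+1}\ge q_j$. Thus $u:=(v_N-q_N)/A$ satisfies $u\le1+\Pi u$ on $F_0$. The function $e^{\theta t}-1$ is a supremum of countably many affine functions $at+b$ with $b\le0$. Hence $e^{\theta\Pi u}-1\le\Pi(e^{\theta u}-1)$, and
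\[
e^{\theta u}\le e^\theta\big(1+\Pi(e^{\theta u}-1)\big).
\]
Define a bounded function $\psi\ge0$ successively on $Y_{N-1},\dots,Y_0$ by the equation $1+\psi=e^\theta(1+\Pi\psi)$. Induction in the same order gives the first of the relations
\begin{equation}\label{psi}
e^{\theta u}\le1+\psi,\qquad0\le\psi-\Pi\psi=(1-e^{-\theta})(1+\psi)\le\theta(1+\psi),
\end{equation}
and the second is immediate from the equation.

\emph{Step 3. An upper bound for the energy of $\psi$.} Let $\cE_j:=\langle\psi,G_{F_j}^{-1}\psi\rangle$, with $\cE_N=0$. On $F_j$ we have $\psi=H_{F_{j+1}}\psi+\chi$, where $\chi:=(\psi-\Pi\psi)\one_{Y_j}$. The operator $G_{F_j}^{-1}$ takes the first summand to $G_{F_{j+1}}^{-1}\psi$, which vanishes on $Y_j$. Therefore
\[
\cE_j=\cE_{j+1}+\langle\chi,G_{F_j}^{-1}\chi\rangle\le\cE_{j+1}+\|\chi\|_2^2 .
\]
Summing and using \eqref{psi}, we find that
\begin{equation}\label{upperE}
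\cE_j\le\theta^2\int_{F_j}(1+\psi)^2\,d\sigma .
\end{equation}

\emph{Step 4. A doubling inequality.} Put $S_L:=\int_{F_{N-L}}\psi^2\,d\sigma$. Let $1\le L<L'\le\min(2L,N)$, and set $F:=F_{N-L'}$, $t:=(L'-L)/L\le1$ and
\[
f:=\one_{F\setminus F_{N-L}}-t\,\one_{F_{N-L}} .
\]
Then $Gf=(v_{N-L}-v_{N-L'})-t(v_N-v_{N-L})$. The multiples of $w$ cancel in this expression, so that $|Gf|\le4M$. The function $\varphi:=5M+Gf$ on $F$ satisfies
\[
M\le\varphi\le9M,\qquad G_F^{-1}\varphi=5M\,G_F^{-1}\one+f\ge f .
\]
By \eqref{ground} and \eqref{upperE},
\[
\frac{S_{L'}-S_L}{9M}-\frac{S_L}{M}\le\cE_{N-L'}\le2\theta^2(S_{L'}+L').
\]
Since $18M\theta^2=1/2$, this gives $S_{L'}\le20S_L+L'$, and hence $S_{L'}+L'\le20(S_L+L)$. Also $S_1=(e^\theta-1)^2\le1$. Iterating with $L=\lceil L'/2\rceil$, we arrive at
\[
S_N+N\le2\cdot20^{\lceil\log_2N\rceil}\le40N^5 .
\]

\emph{Step 5. Conclusion.} By \eqref{psi}, $\int_{F_0}e^{2\theta u}d\sigma\le2(S_N+N)\le80n^5$. Jensen's inequality on $Y_j$, $j<N$, gives $\int_{Y_j}u\,d\sigma\le3\sqrt M\log(80n^5)$. Using (c), we obtain on $F_0$ that
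\[
v_N\le Nw+B+A+3A^2\sqrt M\log(80n^5).
\]
Since $v_N=H_{F_0}v_N\ge0$ by \eqref{repr}, the same bound holds on all of $Y$. Moreover, $v_N\ge Nw-B$ by (a), and $v_0=0$. As $N$ was arbitrary,
\[
M\le A+B+3A^2\sqrt M\log(80n^5)\le A+B+\tfrac12M+\tfrac92A^4\log^2(80n^5),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $n\ge2$, and set
\[
h:=n^{-p/s},\qquad\Lambda:=n^{1-p}=nh^s=h^{\alpha-d}.
\]

\emph{Step 1. The minimum of the potential.} Since $s<\alpha$, the measure $\beta_1$ has a finite moment of order $s$. Hence $\gamma(r)\le Cr^s$ by \eqref{gammabound} and \eqref{holder}. Applying \eqref{Jtau} to $j$ Fekete points with $r=j^{-p/s}$, we get
\begin{equation}\label{fekete}
W_j\ge W-Cj^{-p},\qquad j\ge2 .
\end{equation}
By \eqref{holder}, $U^\mu=W$ on $E$, so that $P_l\le\int V_l\,d\mu=lW$. Together with Theorem \ref{thm2}, this gives
\begin{equation}\label{Pl}
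0\le lW-P_l\le C\Lambda,\qquad0\le l\le n .
\end{equation}
The function
\[
u_l:=V_l+lg-P_l=V_l-lU^\mu+(lW-P_l)
\]
is nonnegative on $E$, and therefore on $\R^d$ by domination. Furthermore, $u_l(\xi_l)=0$.

\emph{Step 2. Separation and a Harnack inequality.} If $d_E(x)\le2h$, then $g*\beta_h(x)\le Ch^s$ by \eqref{holder}. Since $g\ge0$, we obtain from \eqref{bubble} that
\begin{equation}\label{mean}
u_l*\beta_h(x)+\sum_{j<l}(k-k_h)(x-\xi_j)\le u_l(x)+Cnh^s,\qquad d_E(x)\le2h .
\end{equation}
All terms on the left are nonnegative. Taking $x=\xi_l$, we see that $(k-k_h)(\xi_l-\xi_j)\le Cnh^s$, and so
\begin{equation}\label{sep}
|\xi_l-\xi_j|\ge ch,\qquad0\le j<l\le n .
\end{equation}

Let a tilde denote the mean over the ball of radius $h$ about a point, and let $B_j:=B(\xi_j,h)$. The density of $\beta_h$ is at least $ch^{-d}$ on $B(0,4h)$. Hence, for $y\in B_j$ and $x\in B(\xi_j,2h)$, inequality \eqref{mean} gives
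\[
\tilde u_l(y)\le C\,u_l*\beta_h(x)\le C(u_l(x)+\Lambda).
\]
We first take $j=l$ and $x=\xi_l$, and then, for any $j$, average over $x\in B(y',h)$ with $y'\in B_j$. This yields
\begin{equation}\label{harnack}
\tilde u_l\le C\Lambda\ \text{ on }B_l,\qquad\tilde u_l(y)\le C(\tilde u_l(y')+\Lambda)\ \text{ for }y,y'\in B_j .
\end{equation}
Note also that $\tilde V_l=\tilde u_l+P_l-l\tilde g$, where $0\le l\tilde g(x)\le C_0\Lambda$ for $d_E(x)\le h$.

\emph{Step 3. Application of Lemma \ref{key}.} Let $Y_0,\dots,Y_{n-1}$ be disjoint copies of $B_0,\dots,B_{n-1}$, each with normalized Lebesgue measure. Let $K$ have the kernel $k(x-y)/\Lambda$. Then $K\one_{Y_j}\le C$, because $\tilde k\le Ch^{\alpha-d}$. A function $f\in L^2(\sigma)$ defines a measure of finite energy on $\R^d$ whose potential is $\Lambda Kf$. Thus $K$ is positive semidefinite, and \eqref{dom} follows from the principle of domination.

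Put $w:=W/\Lambda$ and $q_l:=P_l/\Lambda-C_0$. These numbers increase with $l$, and $|q_l-lw|\le C$ by \eqref{Pl}. Since $v_l=\tilde V_l/\Lambda+\one_{Y_0\cup\dots\cup Y_{l-1}}$, we have
\[
\tilde u_l/\Lambda\le v_l-q_l\le\tilde u_l/\Lambda+C_0+1\quad\text{on }Y .
\]
This proves (a). Conditions (b) and (c), with a constant $A$ independent of $n$, follow from \eqref{harnack} and $v_{l+1}-v_l=G\one_{Y_l}\le C$. As $\tilde V_n$ is continuous, the lemma gives
\[
\tilde V_n\le nW+C\Lambda\log^2n\quad\text{on }\textstyle\bigcup_{j<n}B_j .
\]
This union carries the measure that generates $\tilde V_n$, and on it $nW\le nU^\mu+C\Lambda$. On the other hand, $\tilde V_n\ge P_n-C_0\Lambda\ge nU^\mu-C\Lambda$ on $E$. Two applications of the principle of domination show that
\begin{equation}\label{smooth}
-C\Lambda\le\tilde V_n-nU^\mu\le C\Lambda\log^2n\quad\text{on }\R^d .
\end{equation}

\emph{Step 4. Return to the point charges.} Fix $x\in\R^d$. The kernel $k$ is subharmonic off the origin, so that $k(x-\xi_j)\le\tilde k(x-\xi_j)$ when $|x-\xi_j|>h$. By \eqref{sep}, at most $C$ points of $\cL_n$ lie within distance $h$ of $x$. Apart from the omitted nearest one, they are at distance at least $ch/2$ from $x$. Hence $nU_n^*(x)\le\tilde V_n(x)+C\Lambda$, and the upper bound in \eqref{two} follows from \eqref{smooth}.

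If the omitted point is farther than $h$ from $x$, then its term is at most $\Lambda$. The lower bound in \eqref{two} then follows from $u_n\ge0$ and \eqref{Pl}. Otherwise $d_E(x)\le h$. Using $k\ge k_h$, $k_h\le\Lambda$ and $u_n*\beta_h\ge0$, we get
\[
nU_n^*(x)\ge V_n*\beta_h(x)-\Lambda\ge P_n-n\,g*\beta_h(x)-\Lambda\ge nW-C\Lambda\ge nU^\mu(x)-C\Lambda .
\]
This proves \eqref{two}. Restoring the omitted term gives \eqref{oneside} and \eqref{outside}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
(i) Let $V:=nU^{\tau(X_n)}$, $P:=\min_EV$ and $u:=V+ng-P$. The proofs of $u_n\ge0$ and of \eqref{mean} use only that the points lie in $E$. Hence
\[
u(x)\ge\sum_j(k-k_h)(x-x_j)-C\Lambda,\qquad x\in E.
\]
Choose $c_1\in(0,1)$ so that $k-k_h\ge(C+1)\Lambda$ on $B(0,c_1h)$. Then $u\ge\Lambda\sum_j\one_{B(x_j,c_1h)}$ on $E$. Integrating with respect to $\mu$, we obtain
\[
nW-P\ge c\Lambda n(c_1h)^{d-\alpha+s}=c'\Lambda .
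\]

(ii) Put $f:=\phi-\int\phi\,d\mu$ and $\varepsilon:=n^{-p/2}$. For large $n$, choose $x_1,\dots,x_n$ independently with law $(1+\varepsilon f)\mu$. The expectation of $\hat I[X_n]$ is $W+\varepsilon^2I[f\mu]$, while always $\hat I[X_n]\ge W-C\varepsilon^2$ by \eqref{fekete}. By Markov's inequality, $\hat I[X_n]\le W+C_\phi\varepsilon^2$ with probability at least $1/2$. The random variable $\int f\,d\tau(X_n)$ has mean $\varepsilon\int f^2d\mu>0$ and variance $O(1/n)=o(\varepsilon^2)$. Thus it exceeds half of its mean with probability tending to one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\tau=\tau(\cL_n)$. By Fubini's theorem and \eqref{smooth},
\begin{equation}\label{test}
\left|\int\tilde\phi\,d\tau-\int\phi\,d\mu\right|=\left|\int(\tilde V_n/n-U^\mu)\,\rho\,dx\right|\le C\|\rho\|_1\,n^{-p}\log^2n .
\end{equation}
Since $|\phi-\tilde\phi|\le\omega(\phi;h)$, part (i) follows. For $\phi\in C_c^\infty$, one takes for $\rho$ a multiple of $(-\Delta)^{\alpha/2}\phi$.

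In (ii) we may assume that $3h\le1$. The function $f:=\varrho+h$ is positive and $1$-Lipschitz. There is a smooth Whitney partition of unity $\{\eta_i\}$ on $\R^d$, subordinate to balls $B(z_i,f(z_i)/10)$ of bounded overlap, whose derivatives of order $m\le2$ are at most $Cf^{-m}$ \cite[Section 1.4]{Ho}. Add up those $\eta_i$ whose balls meet $\{d_S\le h\}$. Multiply the sum by a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $\{d_E\le1\}$, and call the result $\phi$. Then $0\le\phi\le1$, $\tilde\phi=1$ on $S$, and $|\Delta\phi|\le Cf^{-2}$. Summing over the shells where $f$ is comparable to $2^jh$, we get $\|\Delta\phi\|_1\le CB\log n$.

If $x\in E\setminus S$ and $\phi(x)>0$, then for some $i$
\[
\varrho(x)=d_S(x)\le h+f(z_i)/5\le h+2f(x)/9,
\]
so that $\varrho(x)\le2h$. Hence \eqref{test} gives
\[
\tau(S)\le\mu(S)+\mu(\{\varrho\le2h\})+CB\,n^{-p}\log^3n .
\]
For $d_E(x)\le h$ we have
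\[
ch^{2-d}\mu(B(x,h))\le\int(k-k_h)(x-y)\,d\mu(y)=g*\beta_h(x)-g(x)\le Ch^s .
\]
It follows that
\[
\mu(\{\varrho\le2h\})\le Ch^{-d}\int_{\{\varrho\le3h\}}\mu(B(x,h))\,dx\le CBh^s=CBn^{-p}.
\]
The same argument for $E\setminus S$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We follow the proof of Theorem \ref{thm3} with $k(z)=\log(1/|z|)$, $h:=n^{-1/s}$ and $\Lambda:=\log n$. Now $nh^s=1\le C\Lambda$.

Spread each of $j$ Fekete points uniformly over the circle of radius $r=j^{-1/s}$ about it, and let $\nu$ be the resulting probability measure. From $I[\nu-\mu]\ge0$ and the superharmonicity of $k$, we obtain
\[
W-2A_Er^s\le I[\nu]\le\frac{j-1}{j}W_j+\frac1j\log\frac1r .
\]
Thus $W_j\ge W-C(\log j)/j$, and Theorem \ref{thm2} gives
\begin{equation}\label{Plog}
0\le lW-P_l\le C\log^2n,\qquad0\le l\le n .
\end{equation}
Since $\max_E|\pi_n|=e^{-P_n}$, the first assertion follows.

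The inequality $u_l\ge0$ is now the Bernstein--Walsh lemma. With $\beta_h$ defined for $\alpha=d=2$, we have $k*\beta_h=k_h:=-\frac12\log(h^2+|z|^2)$. Hence \eqref{mean} remains valid. It gives $\log(1+h^2/|\xi_l-\xi_j|^2)\le C$, so that \eqref{sep} holds, and \eqref{harnack} follows as before.

Choose $R_0$ so that $\{d_E\le1\}\subset\{|z|\le R_0/2\}$, and put $R:=nR_0$. In Step 3, let $\Lambda K$ have as its kernel the Green function of the disk $\{|z|<R\}$. On $\{d_E\le1\}$ this is
\[
\log\frac{|R^2-z\bar\zeta|}{R|z-\zeta|}=k(z-\zeta)+\log R+O(n^{-2}).
\]
It is nonnegative and positive definite, and satisfies the principle of domination. Also $K\one_{Y_j}\le C$, because $\log(R/h)\le C\Lambda$. Put
\[
w:=(W+\log R)/\Lambda,\qquad q_l:=(P_l+l\log R)/\Lambda-C_1 .
\]
The $q_l$ increase with $l$, since $R$ exceeds the diameter of $E$. For a large constant $C_1$, we again have $0\le v_l-q_l-\tilde u_l/\Lambda\le C$. Thus Lemma \ref{key} applies with $A\le C$, and with $B\le C\log n$ by \eqref{Plog}. It yields $\tilde V_n(\xi_j)\le nW+C\log^3n$ for $j<n$.

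We have $\tilde k(z)=k(z)$ for $|z|>h$. By \eqref{sep}, at most $C$ points $\xi_i\ne\xi_j$ lie within distance $h$ of $\xi_j$, and each has $k(\xi_j-\xi_i)\le C\log n$. Moreover, $\tilde k(z)\ge0$ for $|z|\le h$, as $h\le1/2$. Therefore
\[
\log\frac1{|\pi_n'(\xi_j)|}=\sum_{i<n,\ i\ne j}k(\xi_j-\xi_i)\le nW+C\log^3n .
\]
Finally, $|\pi_n|\le e^{A_E}\max_E|\pi_n|$ on the circle $|z-\xi_j|=h$, by the Bernstein--Walsh lemma. Applying the maximum principle inside this circle, we get
\[
\left|\frac{\pi_n(z)}{z-\xi_j}\right|\le\frac{e^{A_E}}{h}\max_E|\pi_n|\le e^{-nW+C\log^2n},\qquad z\in E .
\]
Hence each of the $n$ terms in $\mathbb L_n$ is at most $e^{C\log^3n}$.
\end{proof}

\end{document}
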